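\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\D}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ssl}{\operatorname{sl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Images of multilinear polynomials]{The images of multilinear
polynomials on $2\times 2$ matrices: a short proof of Malev's theorem
and its extension to all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a multilinear non-commutative polynomial over a field $K$.
Malev proved that the image of $p$ on $M_2(K)$ is zero, is the set of
scalar matrices, or contains $\ssl_2(K)$, and that for $K=\R$ it is
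always a vector space. We give a short self-contained proof that needs
no generic matrices, division algebras or invariant theory. A separate
elementary argument then removes the hypothesis $K=\R$, which proves
the L'vov--Kaplansky conjecture for $2\times2$ matrices over every
field.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the L'vov--Kaplansky conjecture, according to which
the image $\Image p$ of a multilinear polynomial $p$ on $M_n(K)$ is a
vector space; see the survey \cite{BMRY}. For $n=2$ the conjecture was
proved by Kanel-Belov, Malev and Rowen \cite{BMR} when $K$ is
quadratically closed. Malev \cite{M} then settled the real case and
obtained a partial result for all fields. Our main purpose is to give
a simpler proof of his theorem (the notation is explained in
\S\ref{prelim}).

\begin{theorem}[Malev]\label{main}
Let $K$ be any field and let $p$ be a multilinear polynomial evaluated
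on $M_2(K)$. Then $\Image p=\{0\}$, or $\Image p=K$, or
$\Image p\supseteq\ssl_2(K)$. For $K=\R$, the image is one of $\{0\}$,
$\R$, $\ssl_2(\R)$, $M_2(\R)$.
\end{theorem}

The difficult part is to reach the non-scalar real matrices of nonzero
trace. In \cite{M} this takes six lemmas (4, 5 and 7--10). They
construct generic real matrices, pass from one generic tuple to another
a variable at a time, and treat a repeated eigenvalue separately, using
Amitsur's theorem on generic matrices and the first fundamental theorem
of invariant theory. Gargate and de Mello \cite{GM}, building on
\cite{CM1}, reproved the first assertion of Theorem~\ref{main} in
characteristic different from $2$ by means of gradings. We know of no
other proof of the real case.

Here the six lemmas and the two theorems are replaced by the short
Lemma~\ref{real}. The point is that the matrices $e_{12}\pm e_{21}$,
whose determinants have opposite signs, are values of $p$ at two tuples
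that differ in a \emph{single} variable. Perturbing and rescaling this
pair gives a segment of values of trace $1$ along which the determinant
crosses any prescribed number. The crossing cannot occur at a scalar
matrix, so a repeated eigenvalue needs no separate treatment.

The preparatory Lemmas~\ref{slice}--\ref{scalar} are shortened forms of
arguments in \cite{M}. In particular, the choice of a closest pair of
tuples is Malev's idea, and the conclusion of Lemma~\ref{slice} is
implicit in his proof of \cite[Lemma~3]{M}. The symmetry exchanging the
two indices goes back to \cite{BMR}, gradings are used as in
\cite{CM1,GM}, and the intermediate value theorem is also used in
\cite{M}. No result of these papers is assumed.

The proof of Theorem~\ref{main} is complete at the end of
\S\ref{realcase}. In \S\ref{allfields} we go further and replace its
only analytic step by algebra.

\begin{theorem}\label{all}
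Over any field $K$, the image of a multilinear polynomial on $M_2(K)$
is one of $\{0\}$, $K$, $\ssl_2(K)$, $M_2(K)$.
\end{theorem}

As far as we know this is new, even for $K=\mathbb{Q}$; the recent
account in \cite{CM2} lists only the quadratically closed and the real
case for $n=2$. In characteristic different from $2$ we evaluate $p$ on
quaternion bases, as was done in \cite{MQ,DDS}. The additional idea is
to vary the basis: the set of basis tuples on which $p$ vanishes does
not depend on it.

\section{Definitions and preliminaries}\label{prelim}

\begin{definition}
A \emph{multilinear polynomial} over $K$ is an expression
\[
p(x_1,\dots,x_m)=\sum_{\sigma\in S_m}c_\sigma\,
x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad c_\sigma\in K,
\]
in $m\ge1$ non-commuting variables, and $\Image p$ is the set of its
values on $M_2(K)$. We write $e_{ij}$ for the matrix units and
$\ssl_2(K)$ for the matrices of trace zero, and we identify $K$ with
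the set of scalar matrices.
\end{definition}

Throughout, $p$ is multilinear. We use two standard facts freely.
First, $\Image p$ is closed under conjugation and under multiplication
by scalars. Second, a non-scalar $A\in M_2(K)$ admits a vector $v$ such
that $(Av,v)$ is a basis, so by the Cayley--Hamilton theorem $A$ is
similar to
\begin{equation}\label{companion}
\begin{pmatrix}\tr A&1\\-\det A&0\end{pmatrix}.
\end{equation}
Thus two non-scalar matrices with the same trace and determinant are
similar.

\begin{definition}
A \emph{slice} of a multilinear map $f$ is the image of a linear map
obtained by fixing all arguments of $f$ but one. Every slice is a
vector space contained in the image of $f$. The \emph{distance}
$\D(a,b)$ between two $m$-tuples is the number of positions in which
they differ.
\end{definition}

\begin{lemma}\label{slice}
A multilinear map $f$ with two linearly independent values has a slice
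of dimension at least $2$.
\end{lemma}

\begin{proof}
Choose tuples $a,b$, as close as possible, such that $f(a)$ and $f(b)$
are independent. It suffices to show that $\D(a,b)=1$. Suppose not, and
pick $s$ with $a_s\ne b_s$. Exchanging $a_s$ and $b_s$ produces two
tuples, each at distance less than $\D(a,b)$ from both $a$ and $b$.
Their values lie in $Kf(a)\cap Kf(b)=\{0\}$. Hence replacing both $a_s$
and $b_s$ by $a_s+b_s$ leaves $f(a)$ and $f(b)$ unchanged and brings
the tuples closer, a contradiction.
\end{proof}

\begin{lemma}\label{graded}
Let $M_2(K)=R_0\oplus R_1$ be a $\Z/2\Z$-grading with two-dimensional
components, and let $\chi$ be a conjugation preserving each component.
Let $X=p(a_1,\dots,a_m)$ with all $a_s\in R_0\cup R_1$. If $X$ and
$\chi(X)$ are independent, then the component containing $X$ lies in a
slice of $p$.
\end{lemma}

\begin{proof}
Say $a_s\in R_{\varepsilon_s}$. The restriction of $p$ to
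$R_{\varepsilon_1}\times\dots\times R_{\varepsilon_m}$ maps into the
plane $R_{\varepsilon_1+\dots+\varepsilon_m}$ and takes the values $X$
and $\chi(X)$. Apply Lemma~\ref{slice} to it.
\end{proof}

\section{Trace zero and scalar values of multilinear polynomials}

In this section $K$ is arbitrary, $R_0=Ke_{11}+Ke_{22}$,
$R_1=Ke_{12}+Ke_{21}$, and $\chi$ is conjugation by $e_{12}+e_{21}$,
which exchanges the indices $1$ and $2$.

Giving $e_{ij}$ the degree $j-i$ makes $M_2(K)$ a $\Z$-graded algebra,
and the degree of a product does not depend on the order of the
factors. So every value of $p$ on matrix units is diagonal, a multiple
of $e_{12}$, or a multiple of $e_{21}$. By multilinearity, every value
of $p$ is a linear combination of such values.

\begin{lemma}\label{anti}
If $p$ has a non-scalar value, then some slice of $p$ contains $R_1$,
and $\Image p$ contains all non-scalar matrices of trace zero.
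\end{lemma}

\begin{proof}
By \eqref{companion}, some value of $p$ has a nonzero $(1,2)$ entry.
Hence some value on matrix units is $ce_{12}$ with $c\ne0$. Since
$\chi(ce_{12})=ce_{21}$, Lemma~\ref{graded} gives the first claim. The
second follows because \eqref{companion} lies in $R_1$ when $\tr A=0$.
\end{proof}

\begin{lemma}\label{scalar}
Suppose that $p$ has a non-scalar value. If $\Char K=2$, or if $p$ has
a value of nonzero trace, then $K\subseteq\Image p$.
\end{lemma}

\begin{proof}
If $\Char K\ne2$, some value on matrix units has nonzero trace. If
$\Char K=2$, the matrix with all entries $1$ is a value by
Lemma~\ref{anti}, so some value on matrix units has a nonzero $(1,1)$
entry. In both cases this value has the form
$X=\lambda e_{11}+\mu e_{22}\ne0$. If $\lambda=\mu$, we are done.
Otherwise $\lambda^2-\mu^2=(\lambda-\mu)(\lambda+\mu)\ne0$ in both
cases. Then $X$ and $\chi(X)=\mu e_{11}+\lambda e_{22}$ are
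independent, and $K\subseteq R_0\subseteq\Image p$ by
Lemma~\ref{graded}.
\end{proof}

\section{The real case}\label{realcase}

\begin{lemma}\label{real}
Let $K=\R$, and suppose that $p$ has a non-scalar value and a value of
nonzero trace. Then every non-scalar matrix $A$ of trace $1$ belongs to
$\Image p$.
\end{lemma}

\begin{proof}
The quadratic form $Q(M)=\det M-(\det A)(\tr M)^2$ equals $-1$ at
$e_{12}+e_{21}$ and $1$ at $e_{12}-e_{21}$. By Lemma~\ref{anti}, after
renumbering the variables, there are therefore values
\[
X=p(u,a_2,\dots,a_m),\quad Y=p(v,a_2,\dots,a_m)
\qquad\text{with}\qquad Q(X)<0<Q(Y).
\]
The product $\tr X\cdot\tr Y$ is a nonzero polynomial in the entries of
$u,v,a_2,\dots,a_m$, so a small perturbation of these entries makes
both traces nonzero and keeps the inequalities. Rescaling $u$ and $v$,
which does not affect the signs of $Q$, we get $\tr X=\tr Y=1$.

The segment from $X$ to $Y$ lies in a slice, and $Q$ vanishes at some
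point $Z$ of it. Thus $Z\in\Image p$, $\tr Z=1$ and $\det Z=\det A$. If
$Z$ were scalar, then, as $\tr(Y-X)=0$, we would have
\[
Q\bigl(Z+t(Y-X)\bigr)=t^2\det(Y-X)\qquad(t\in\R),
\]
and $Q$ could not take both signs on the segment. So $Z$ is non-scalar,
and hence similar to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If all values of $p$ are scalar, then $\Image p$ is $\{0\}$ or $K$.
Otherwise $\ssl_2(K)\subseteq\Image p$ by Lemmas~\ref{anti}
and~\ref{scalar}, since a nonzero scalar matrix has trace zero only in
characteristic $2$. If $K=\R$ and the inclusion is strict, then
$\Image p$ also contains the scalar matrices by Lemma~\ref{scalar}, and
the non-scalar matrices of nonzero trace by Lemma~\ref{real} and
rescaling.
\end{proof}

\section{Surjectivity over an arbitrary field}\label{allfields}

To prove Theorem~\ref{all} we need only extend Lemma~\ref{real} to all
fields. Throughout this section, $p$ has a non-scalar value and a value
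of nonzero trace.

\begin{lemma}\label{char2}
If $\Char K=2$, then every matrix $A$ of trace $1$ belongs to
$\Image p$.
\end{lemma}

\begin{proof}
The matrix $A$ is non-scalar and $A^2=A+(\det A)I$. So the derivation
$\partial M=[A,M]$ satisfies $\partial^2M=[A^2,M]=\partial M$. Its
eigenspaces $R_0,R_1$ for the eigenvalues $0,1$ therefore form a
$\Z/2\Z$-grading of $M_2(K)$. Here $R_0=KI+KA$ is the centralizer of
$A$, and $R_1$ consists of commutators, which have trace zero.

The matrices $A$ and $A+I$ have the same trace and determinant, so
$\chi(A)=A+I$ for some conjugation $\chi$. This $\chi$ commutes with
$\partial$, and so preserves $R_0$ and $R_1$. Some value $X$ of $p$ on
elements of $R_0\cup R_1$ has nonzero trace. It lies in $R_0$, so
$X=\lambda I+\mu A$ with $\mu\ne0$. Then $X$ and $\chi(X)=X+\mu I$ are
independent, and $A\in R_0\subseteq\Image p$ by Lemma~\ref{graded}.
\end{proof}

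From now on $\Char K\ne2$. Let $G=\{0,i,j,k\}$ be the Klein four-group,
written additively.

\begin{definition}
A \emph{frame} is a family $(q_g)_{g\in G}$ in $M_2(K)$ in which
$q_0=I$ and $q_i,q_j,q_k$ are $u,v,uv$ in some order, where $u,v$ are
invertible and $uv=-vu$.
\end{definition}

The matrices $q_i,q_j,q_k$ anticommute in pairs. Each is therefore
similar to its negative, and so has trace zero and a nonzero scalar
square. It follows that $q_gq_h\in K^\times q_{g+h}$. In particular
$\tr(q_gq_h)\neq0$ exactly when $g=h$, so a frame is a basis of
$M_2(K)$.

For a word $w\in G^m$ put $|w|=w_1+\dots+w_m$. Reordering the factors
of each monomial gives
\[
p_w:=p(q_{w_1},\dots,q_{w_m})=\gamma_w\,q_{w_1}\cdots q_{w_m},
\qquad \gamma_w=\sum_{\sigma}\pm c_\sigma,
\]
with signs depending only on $w$ and $\sigma$. Thus \emph{$\gamma_w$ is
the same for all frames}, and if $\gamma_w\ne0$ then
$p_w\in K^\times q_{|w|}$. Substituting $x_s=\sum_g t_{s,g}q_g$ yields
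the value
\begin{equation}\label{expand}
\sum_{w\in G^m}t_w\,p_w\in\Image p,
\qquad t_w=t_{1,w_1}\cdots t_{m,w_m}.
\end{equation}

Call a word $w$ with $\gamma_w\ne0$ \emph{scalar} if $|w|=0$, and
\emph{pure} otherwise. Both kinds exist, by our assumptions on $p$.
Choose a scalar word $a$ and a pure word $b$ at the least possible
distance $d$, and name the elements of $G$ so that $|b|=i$. Say that a
word lies \emph{between} two given words if in each position it agrees
with one of them. A word $w\ne a,b$ between $a$ and $b$ is at distance
less than $d$ from both. It is therefore neither scalar nor pure, so
$\gamma_w=0$.

\begin{lemma}\label{semisimple}
If $\lambda\in K$ and $U$ is invertible of trace zero, then
$\lambda I+U\in\Image p$.
\end{lemma}

\begin{proof}
By \eqref{companion}, $U$ is similar to a matrix that anticommutes with
$e_{11}-e_{22}$. So there is a frame with $q_i=U$. If $t_{s,g}=0$ for
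$g\notin\{a_s,b_s\}$, then \eqref{expand} reduces to $t_ap_a+t_bp_b$.
Here $p_a\in K^\times I$ and $p_b\in K^\times U$, and $t_a,t_b$ can be
prescribed arbitrarily because $a\ne b$.
\end{proof}

\begin{lemma}\label{unipotent}
If $\lambda\in K^\times$ and $U\ne0$ is nilpotent, then
$\lambda I+U\in\Image p$.
\end{lemma}

\begin{proof}
All such matrices are similar up to a scalar factor, so it is enough to
find one of them in $\Image p$. In any frame, the Leibniz rule gives
\[
0\ne[q_j,p_b]=\sum_{s=1}^m
p(q_{b_1},\dots,[q_j,q_{b_s}],\dots,q_{b_m}).
\]
Since $[q_j,q_g]\in Kq_{g+j}$, adding $j$ to a suitable letter of $b$
produces a pure word $b'$ with $|b'|=k$.

Consider the words $w$ with $w_s\in\{a_s,b_s,b'_s\}$ for all $s$. Each
lies between $a$ and $b$ or between $a$ and $b'$. In the first case
$\gamma_w=0$ unless $w=a$ or $w=b$. In the second case
\[
\D(a,w)+\D(w,b')=\D(a,b')\le d+1.
\]
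If such a $w$ is pure, then $\D(a,w)\ge d$, so $\D(w,b')\le1$. If it is
scalar, then likewise $\D(a,w)\le1$, and $|w|=|a|$ forces $w=a$. Hence
$a$ is the only scalar word under consideration, and the pure ones form
a set $P$ of words at distance at most $1$ from $b'$. The set $P$
contains $b$ and $b'$ and does not depend on the frame.

We now choose the frame. If no $w\in P$ has $|w|=j$, take
\[
q_i=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
q_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
q_k=q_jq_i=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so that $q_i+q_k=2e_{12}$. Otherwise take
\[
q_i=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
q_j=\begin{pmatrix}-1&1\\1&1\end{pmatrix},\quad
q_k=q_iq_j=\begin{pmatrix}0&2\\-2&0\end{pmatrix},
\]
so that $q_i+q_j+q_k=4e_{12}$.

In \eqref{expand}, let $t_{s,g}$ be nonzero exactly when
$g\in\{a_s,b_s,b'_s\}$. The resulting value is
$t_ap_a+\sum_{w\in P}t_wp_w$, and $t_ap_a$ is a nonzero scalar matrix.
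The coefficients $t_w$ with $w\in P$ can be prescribed arbitrarily in
$K^\times$. Indeed, first choose the factors of $t_{b'}$. Any other
$w\in P$ differs from $b'$ in one position $s$, and its factor
$t_{s,w_s}$ occurs for no other word of $P$.

Finally, repeated halving writes $1$ as a sum of any positive number of
nonzero elements of $K$. So for each $g\in\{|w|:w\in P\}$ we can make
the terms $t_wp_w$ with $w\in P$ and $|w|=g$ add up to $q_g$. The value
of $p$ is then a nonzero scalar matrix plus $2e_{12}$ or $4e_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
By Theorem~\ref{main} we may assume that
$\ssl_2(K)\subsetneq\Image p$, and then $K\subseteq\Image p$ by
Lemma~\ref{scalar}. It remains to reach each non-scalar matrix $A$ of
trace $1$. In characteristic $2$ this is Lemma~\ref{char2}. Otherwise
$A=\frac12I+U$ with $U\ne0$ of trace zero. Such a $U$ is invertible or
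nilpotent, so Lemma~\ref{semisimple} or Lemma~\ref{unipotent} applies.
\end{proof}

\begin{thebibliography}{BMRY}

\bibitem[BMR]{BMR}
A.~Kanel-Belov, S.~Malev, L.~Rowen,
\emph{The images of non-commutative polynomials evaluated on
$2\times2$ matrices},
Proc. Amer. Math. Soc. \textbf{140} (2012), 465--478.

\bibitem[BMRY]{BMRY}
A.~Kanel-Belov, S.~Malev, L.~Rowen, R.~Yavich,
\emph{Evaluations of noncommutative polynomials on algebras: methods
and problems, and the L'vov--Kaplansky conjecture},
SIGMA \textbf{16} (2020), 071.

\bibitem[CM1]{CM1}
L.~Centrone, T.~C.~de Mello,
\emph{Images of graded polynomials on matrix algebras},
arXiv:2207.14100.

\bibitem[CM2]{CM2}
L.~Centrone, T.~C.~de Mello,
\emph{Images of polynomials with involution on $2\times2$ matrices},
arXiv:2605.23865.

\bibitem[DDS]{DDS}
P.~V.~Danchev, T.~H.~Dung, T.~N.~Son,
\emph{Images of multilinear polynomials on generalized quaternion
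algebras}, arXiv:2308.16500.

\bibitem[GM]{GM}
I.~G.~Gargate, T.~C.~de Mello,
\emph{A new approach to the Lvov--Kaplansky conjecture through
gradings}, Linear Algebra Appl. \textbf{674} (2023), 453--465.

\bibitem[M1]{M}
S.~Malev,
\emph{The images of non-commutative polynomials evaluated on
$2\times2$ matrices over an arbitrary field},
J. Algebra Appl. \textbf{13} (2014), 1450004. Statement numbers refer
to arXiv:1310.8563.

\bibitem[M2]{MQ}
S.~Malev,
\emph{The images of non-commutative polynomials evaluated on the
quaternion algebra},
J. Algebra Appl. \textbf{20} (2021), 2150074.

\end{thebibliography}

\end{document}
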